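\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathcal D}
\newcommand{\pp}{{p(\cdot)}}
\newcommand{\cpp}{{p'(\cdot)}}
\newcommand{\vp}{\varphi}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\gen}{gen}

\begin{document}

\title[The Bergman projection on variable Lebesgue spaces]
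{Necessary and sufficient conditions for the boundedness of the Bergman
projection on variable Lebesgue and Musielak--Orlicz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine all measurable exponents $1\le\pp\le\infty$ for which the Bergman
projection $P$ of the unit ball of $\C^n$ is bounded on $L^\pp$. It is necessary
and sufficient that the reproducing kernels satisfy
\[ \|K_a\|_\pp\|K_a\|_\cpp\le C\,K(a,a). \]
We first show that $P$ and the positive Bergman operator are bounded on exactly
the same Banach function spaces. We use this to characterize the
Musielak--Orlicz spaces on which $P$ is bounded, with no continuity or doubling
hypothesis. This extends the B\'ekoll\'e--Bonami theorem to all weighted
variable Lebesgue spaces, where it was known for log-H\"older continuous
exponents. We then deduce the kernel test above and an equivalent condition on
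Carleson tents. Finally, we show by examples that $\pp$ need not be bounded away
from $1$ or $\infty$, and that the kernel test alone is not sufficient on the
half-plane or in the presence of a weight.
\end{abstract}

\maketitle

\section{Introduction}

The variable exponent Bergman space $A^\pp$ consists of the holomorphic
functions in the variable Lebesgue space $L^\pp$. These spaces were introduced
by Chac\'on and Rafeiro~\cite{CR}. As in the classical case, much of their
theory rests on the boundedness of the Bergman projection, and so a basic problem
is to decide for which exponents this operator is bounded. Before describing our
solution we review what is known for constant exponents.

Let $\B$ be the unit ball of $\C^n$. Fix $\alpha>-1$, put $N=n+1+\alpha$, and let
$v$ be the probability measure on $\B$ with density $c_\alpha(1-|z|^2)^\alpha$.
The Bergman kernel is
\[ K(z,a)=K_a(z)=(1-z\cdot\bar a)^{-N}, \]
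and the Bergman projection and the positive Bergman operator are
\[ Pf(z)=\int_\B K(z,w)f(w)\,dv(w),\qquad
   P^+f(z)=\int_\B |K(z,w)|f(w)\,dv(w). \]
Both are bounded on $L^p(v)$ exactly when $1<p<\infty$
(see~\cite[Chapter~7]{Rudin}). The weighted inequalities are governed by the
Carleson tents
\[ R=R(\zeta,r)=\{z\in\B:|1-z\cdot\bar\zeta|<r\},\qquad
   \zeta\in\partial\B,\quad 0<r\le2. \]
Write $|E|=v(E)$. B\'ekoll\'e and Bonami~\cite{BB,Bek} proved that, for
$1<p<\infty$, $P$ is bounded on $L^p(\omega\,dv)$ if and only if
\begin{equation}\label{BB}
 \sup_R|R|^{-1}\|\omega^{1/p}\chi_R\|_p\|\omega^{-1/p}\chi_R\|_{p'}<\infty .
\end{equation}

\medskip

Now let $\pp:\B\to[1,\infty]$ be measurable, with essential bounds $p_-$ and
$p_+$ and conjugate exponent $\cpp$. Chac\'on and Rafeiro~\cite{CR} showed that
$P$ is bounded on $L^\pp$ of the disc if $\pp$ is log-H\"older continuous and
$1<p_-\le p_+<\infty$. Karapetyants, Rafeiro and Samko~\cite{KRS} obtained
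sufficient conditions in this and several other scales of spaces from
Calder\'on--Zygmund theory; for the half-plane see~\cite{KS}. The strongest
result so far is due to B\'ekoll\'e, Tchoundja and Zotsa Ngoufack~\cite{BTZ}: on
the ball, for log-H\"older continuous exponents with $p_->1$, the weighted
inequality holds if and only if \eqref{BB} holds with $\pp$ in place of $p$. To
our knowledge no characterization was available without log-H\"older continuity,
even for $\omega=1$.

For the Hardy--Littlewood maximal operator on $\R^n$ more is known. When
$1<p_-\le p_+<\infty$, Diening~\cite{Die} and Lerner~\cite{Ler} have
characterized the admissible exponents, and Gon\c{c}alves, Oikari and
Roberts~\cite{GOR} have treated the weighted spaces. Kopaliani~\cite{Kop} showed
that a condition on single cubes suffices if $\pp$ is constant outside a ball.
These criteria do not settle the problem for $P$, since they restrict $\pp$ on
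all cubes, whereas $P$ is smoothing in the interior of $\B$. The endpoints also
behave differently. Cruz-Uribe and Roberts~\cite{CUR} proved that a
non-degenerate singular integral can be bounded on $L^\pp(\R^n)$ only if
$1<p_-\le p_+<\infty$, and we will see that nothing of the kind is true for $P$.

Our purpose is to solve the problem for all exponents and all weights. The first
result says that in the unweighted case it is enough to test the reproducing
kernels. Define the harmonic mean $p_E$ by $1/p_E=|E|^{-1}\int_E p(z)^{-1}dv(z)$.

\begin{theorem}\label{thm:var}
Let $\pp:\B\to[1,\infty]$ be any measurable function. The following are
equivalent:
\begin{enumerate}
\item $P$ is bounded on $L^\pp$;
\item the reproducing kernels satisfy
\begin{equation}\label{kernel-test}
 \sup_{a\in\B}\frac{\|K_a\|_\pp\|K_a\|_\cpp}{K(a,a)}<\infty;
\end{equation}
\item the Carleson tents satisfy
\begin{equation}\label{tent-test}
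 \sup_R|R|^{-1}\|\chi_R\|_\pp\|\chi_R\|_\cpp<\infty
\end{equation}
and
\begin{equation}\label{means}
 1<\liminf_{|R|\to0}p_R\le\limsup_{|R|\to0}p_R<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
If $1<p_-\le p_+<\infty$, then \eqref{means} is automatic, and \eqref{tent-test}
by itself is necessary and sufficient. The exponent $\pp\equiv1$ shows that in
general \eqref{means} cannot be omitted.
\end{remark}

Theorem~\ref{thm:var} also settles the duality problem for these Bergman spaces.

\begin{corollary}\label{cor:dual}
Suppose $p_+<\infty$. The pairing $\int_\B f\bar h\,dv$ identifies the dual of
$A^\pp$ with $A^\cpp$ if and only if \eqref{kernel-test} holds.
\end{corollary}

With a weight, the kernel test has to be imposed at more than one level of the
modular. The natural setting is an arbitrary Musielak--Orlicz space $L^\vp$
(Definition~\ref{def:MO}); the weighted variable Lebesgue spaces correspond to
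$\vp(z,t)=(t\,\omega(z))^{p(z)}$. For $m>0$ let
\[ \|f\|_{\vp,m}=\inf\Big\{\lambda>0:
   \int_\B\vp\big(z,|f(z)|/\lambda\big)\,dv(z)\le m\Big\}, \]
so that $m=1$ gives the norm of $L^\vp$. With $\vp^*$ the conjugate function,
define
\[ \kappa(a,m)=\frac{m\,\|K_a\|_{\vp,m}\|K_a\|_{\vp^*,m}}{K(a,a)},\qquad
   \beta_A(a)=\sup\{0<m\le1:\kappa(a,m)>A\}, \]
where $\sup\emptyset=0$. Thus $\beta_A(a)$ is the highest level at which the
kernel test with constant $A$ fails at $a$.

\begin{theorem}\label{thm:MO}
Let $\vp$ be any Musielak--Orlicz function on $\B$. Then $P$ is bounded on
$L^\vp$ if and only if, for some $A>0$,
\begin{equation}\label{MO-test}
 \sup_{a\in\B}\kappa(a,1)\le A\qquad\text{and}\qquad
 \int_\B\beta_A(a)K(a,a)\,dv(a)<\infty.
\end{equation}
\end{theorem}

\begin{remark}
We do not assume the $\Delta_2$ condition for $\vp$ or $\vp^*$, and it is not
necessary. For instance, if $0<\epsilon<1+\alpha$, then $P$ is bounded for the
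norm $\|(1-|z|)^\epsilon f\|_\infty$, by~\cite[Proposition~1.4.10]{Rudin}.
\end{remark}

Condition \eqref{MO-test} is biholomorphically invariant. We therefore get the
following result, which covers the half-plane, the Siegel domain and every simply
connected proper subdomain of $\C$.

\begin{corollary}\label{cor:domain}
Let $\Omega\subset\C^n$ be biholomorphic to $\B$. Then Theorem~\ref{thm:MO} holds
on $\Omega$, with $v$ Lebesgue measure and with $K$ and $P$ the Bergman kernel
and projection of $\Omega$.
\end{corollary}

All of these results depend on the fact that the cancellation in the Bergman
kernel is never of any help.

\begin{theorem}\label{thm:BFS}
Let $X$ be a Banach function space on $\B$. Then $P$ is bounded on $X$ if and
only if $P^+$ is bounded on $X$.
\end{theorem}

Several ideas in the proofs come from earlier work. The dyadic majorant of $P^+$
is that of Pott and Reguera~\cite{PR} and Rahm, Tchoundja and Wick~\cite{RTW}.
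Square functions were used by Rutsky~\cite{Rut} to pass from singular integrals
to positive operators on lattices. Modular estimates with summable errors go back
to Diening~\cite{Die}, and \eqref{MO-test} is a relative of the integral test
in~\cite{Ler} and of the admissible pairs in~\cite{GOR}. Chains of disjoint sets
of growing size, combined with norm estimates by harmonic means, were used
in~\cite{CUR} to exclude endpoint exponents.

\medskip

Section~\ref{sec:prelim} collects the facts we need about function spaces, dyadic
tents and the kernel. In Section~\ref{sec:avg} we introduce a semigroup of
averaging operators, show that $P$ is bounded exactly when their norms are
summable, and prove Theorem~\ref{thm:BFS}. In Section~\ref{sec:MO} we prove
Theorem~\ref{thm:MO} and Corollary~\ref{cor:domain}, and in
Section~\ref{sec:var} we prove Theorem~\ref{thm:var} and
Corollary~\ref{cor:dual}. Section~\ref{sec:ex} contains two examples.

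\medskip

All integrals are taken with respect to $v$, and $\av fE=|E|^{-1}\int_Ef$. The
notation $x\lesssim y$ means that $x\le Cy$, and $x\approx y$ means that
$x\lesssim y\lesssim x$. The constant $C$ may depend on $n$, $\alpha$ and the
constants in the hypotheses, but never on the points, tents, functions or levels
$m$ involved. The norm of an operator $U$ on $X$ is written $\|U\|_X$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Function Spaces}

A Banach function space $X$ is a normed space of measurable functions on $\B$
with the following three properties, in which $\|f\|_X=\infty$ for $f\notin X$.
If $|f|\le|g|$, then $\|f\|_X\le\|g\|_X$. If $0\le f_k\uparrow f$, then
$\|f_k\|_X\uparrow\|f\|_X$ (the Fatou property). Every set of positive measure
has a subset $E$ of positive measure with $\chi_E\in X$. The associate space
$X'$ has the norm $\|g\|_{X'}=\sup\{\int|fg|:\|f\|_X\le1\}$. It is again a Banach
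function space, and $X''=X$ with equal norms; see~\cite{LN}.

We say that $P$ is bounded on $X$ if $\|Pf\|_X\le C\|f\|_X$ for all bounded
$f\in X$ with compact support in $\B$. Positive operators such as $P^+$ are
defined on all non-negative measurable functions. Since
$P^+|f|\ge2^{-N}\int|f|$, Theorem~\ref{thm:BFS} shows that if $P$ is bounded in
this sense, then $X\subset L^1$ and $\|Pf\|_X\lesssim\|f\|_X$ for every $f\in X$.

\begin{definition}\label{def:MO}
A Musielak--Orlicz function is a map $\vp:\B\times[0,\infty)\to[0,\infty]$ that
is measurable in $z$, is convex and left-continuous in $t$, and satisfies
$\vp(z,0)=\vp(z,0+)=0$ and $\vp(z,t)\to\infty$ as $t\to\infty$. Its modular and
its conjugate are
\[ \rho_\vp(f)=\int_\B\vp(z,|f(z)|)\,dv(z),\qquad
   \vp^*(z,s)=\sup_{t\ge0}\big(st-\vp(z,t)\big). \]
\end{definition}

The conjugate is again a Musielak--Orlicz function, $\vp^{**}=\vp$, and $L^\vp$
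with the norm $\|\cdot\|_{\vp,1}$ is a Banach function space in the above sense
(see~\cite[Chapter~2]{DHHR}). We write $\rho$ for $\rho_\vp$ when no confusion
can arise.

\begin{lemma}\label{lem:modular}
Let $m>0$.
\begin{enumerate}
\item $\|f\|_{\vp,m}\le1$ if and only if $\rho(f)\le m$.
\item $\rho(\theta f)\le\theta\rho(f)$ for $0<\theta\le1$. If $f_k\ge0$, then
$\sum_k\rho(f_k)\le\rho(\sum_kf_k)$, with equality when the supports are disjoint.
\item $m\|g\|_{\vp^*,m}\le\sup\{\int|fg|:\rho_\vp(f)\le m\}\le2m\|g\|_{\vp^*,m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
These facts are standard. Part (1) follows from left-continuity, part (2) from
convexity, and the upper bound in (3) from Young's inequality. Since we assume no
local integrability of $\vp$, we include the proof of the lower bound.

By homogeneity it is enough to show that the supremum exceeds $m$ whenever
$g\ge0$ and $\rho_{\vp^*}(g)>m$. By monotone convergence we may take $g$ bounded.
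The supremum defining $\vp^*$ may be restricted to rational $t$, so monotone
convergence also gives a simple function $f\ge0$ with $\rho_\vp(f)<\infty$ and
$\int fg>m+\rho_\vp(f)$. If $\theta=\min\{1,m/\rho_\vp(f)\}$, then
$\rho_\vp(\theta f)\le m$ and $\int\theta fg>m$.
\end{proof}

In particular $(L^\vp)'=L^{\vp^*}$ with equivalent norms, and we have H\"older's
inequality
\begin{equation}\label{holder}
 \int|fg|\le2m\|f\|_{\vp,m}\|g\|_{\vp^*,m}.
\end{equation}

The space $L^\pp$ corresponds to $\vp(z,t)=t^{p(z)}$, where $t^\infty$ is $0$ for
$t\le1$ and $\infty$ for $t>1$. In this case we write $\|f\|_{\pp,m}$ for
$\|f\|_{\vp,m}$, and we omit $m$ when $m=1$. Directly from the definition,
\begin{equation}\label{level}
 \|f\|_{\pp,m}=\|m^{-1/\pp}f\|_\pp .
\end{equation}
Here $\vp^*(z,s)=(s/c(z))^{p'(z)}$, where $c=p^{1/p}(p')^{1/p'}\in[1,2]$ and
$c=1$ where $p\in\{1,\infty\}$. Hence
$\|g\|_{\vp^*,m}\le\|g\|_{\cpp,m}\le2\|g\|_{\vp^*,m}$, and we may pass freely
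between these two norms.

\subsection{Dyadic Tents and the Bergman Kernel}

On $\partial\B$ we use the quasi-metric $|1-\eta\cdot\bar\zeta|$. A ball of
radius $r\le2$ has surface measure comparable to $r^n$
(see~\cite[Section~5.1]{Rudin}). For $s,t\in[0,1]$ the triangle inequality gives
\begin{equation}\label{dist}
 |1-st\,\eta\cdot\bar\zeta|\approx(1-s)+(1-t)+|1-\eta\cdot\bar\zeta|,
\end{equation}
and therefore $|R(\zeta,r)|\approx r^N$.

By a theorem of Hyt\"onen and Kairema~\cite[Theorem~4.1]{HK}, there are
$\delta\in(0,1)$ and finitely many dyadic systems on $\partial\B$ with the
following properties. Each system is a sequence of Borel partitions
$\D_0,\D_1,\dots$ in which $\D_{k+1}$ refines $\D_k$, and we may take
$\D_0=\{\partial\B\}$. Each $Q\in\D_k$ contains a ball of radius $c\delta^k$ and
lies in a ball of radius $C\delta^k$. Every ball of radius $r\le1$ lies in some
$Q\in\D_k$, from one of the systems, with $r\le\delta^k\lesssim r$. We fix these
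systems once and for all.

\begin{definition}
The dyadic tent over $Q\in\D_k$ and its top are
\begin{align*}
 S&=\{s\eta:\eta\in Q,\ 1-\delta^k\le s<1\},\\
 T_S&=\{s\eta:\eta\in Q,\ 1-\delta^k\le s<1-\delta^{k+1}\}.
\end{align*}
We call $\gen S=k$ the generation of $S$. The tents coming from one system form
a tree $\T$. For $0\le l\le\gen S$, the ancestor $S_l$ is the tent in $\T$ of
generation $\gen S-l$ that contains $S$.
\end{definition}

The tops of the tents in a tree partition $\B$, and
\begin{equation}\label{size}
 |S|\approx|T_S|\approx\delta^{N\gen S},\qquad
 \sum_{S\in\T}|S|\lesssim\sum_{S\in\T}|T_S|=1.
\end{equation}
It follows that there is a constant $D$ such that each tent contains at most $D$
tents of the next generation. By \eqref{dist}, every Carleson tent lies in a
dyadic tent of comparable measure, and every dyadic tent lies in a Carleson tent
of comparable measure.

\begin{lemma}\label{lem:kernel}
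Let $S$ be a dyadic tent and let $a\in T_S$.
\begin{enumerate}
\item If $z,w\in S$, then $|K(z,w)|\gtrsim|S|^{-1}$. Also $K(a,a)\approx|S|^{-1}$.
\item If $w\in T_S$, then $|K_w|\approx|K_a|$ on $\B$.
\item $T_S$ can be partitioned into a bounded number of Borel sets $F$ such that
$|P(f\chi_F)|\gtrsim|K_a|\int_Ff$ on $\B$ for every integrable $f\ge0$.
\end{enumerate}
Moreover, summing over the finitely many trees,
\begin{equation}\label{sparse}
 |K(z,w)|\lesssim\sum_\T\sum_{S\in\T}\frac{\chi_S(z)\chi_S(w)}{|S|},
 \qquad z,w\in\B.
\end{equation}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{dist} and \eqref{size}. By \eqref{dist}, any two
points $z,w$ lie in a Carleson tent of radius at most $C|1-z\cdot\bar w|$. They
therefore lie in a dyadic tent of measure at most $C|K(z,w)|^{-1}$, which gives
\eqref{sparse}.

Let $\sigma$ be the involutive automorphism of $\B$ that exchanges $0$ and $a$.
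By~\cite[Theorem~2.2.2]{Rudin},
\[ 1-\sigma(x)\cdot\overline{\sigma(y)}
 =\frac{(1-|a|^2)(1-x\cdot\bar y)}{(1-x\cdot\bar a)(1-a\cdot\bar y)}. \]
Taking $x=y=w\in T_S$ gives $1-|\sigma(w)|^2\gtrsim1$. Thus $|\sigma(w)|\le r_0$
for a constant $r_0<1$. Next take $x=\sigma(z)$, and divide the identity for
$y=\sigma(w)$ by the one for $y=0$. We get
\[ K(z,w)=K(z,a)\,e^{H(\sigma(w))},\qquad
   H(y)=N\big(\log(1-a\cdot\bar y)-\log(1-x\cdot\bar y)\big). \]
(The principal branches match at $w=a$, and hence everywhere by continuity.) On
$\{|y|\le r_0\}$ the function $H$ is bounded and Lipschitz, uniformly in $a$ and
$z$. Boundedness gives (2).

Finally, partition $\{|y|\le r_0\}$, independently of $a$ and $z$, into finitely
many Borel sets on which $H$ oscillates by at most $1$. Let the sets $F$ be their
preimages in $T_S$ under $\sigma$. For fixed $z$, the values $K(z,w)$, $w\in F$,
lie in a sector of opening $1$. Together with (2), this gives (3).
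\end{proof}

\section{Averaging Operators and Banach Function Spaces}\label{sec:avg}

We now reduce the boundedness of $P$ to the decay of a family of positive
operators. They average a function over each top and move the result $j$
generations toward the boundary.

\begin{definition}
Fix a tree $\T$. For $S\in\T$ and $j\ge0$, let $S^j$ be the union of the tops of
the tents in $\T$ of generation $\gen S+j$ that are contained in $S$. For $f\ge0$
define
\[ U_jf=\sum_{S\in\T}\av f{T_S}\chi_{S^j},\qquad
   U_j^*f=\sum_{S\in\T}\Big(\frac1{|T_S|}\int_{S^j}f\Big)\chi_{T_S}. \]
\end{definition}

For fixed $j$ the sets $S^j$ are disjoint, and for fixed $S$ they partition $S$.
On $T_S$ the function $U_jf$ is equal to $\av f{T_{S_j}}$ if $\gen S\ge j$, and
to $0$ otherwise. Hence $U_iU_j=U_{i+j}$. In particular,
\begin{equation}\label{decay}
 \text{if }\ \sup_j\|U_j\|_X<\infty\ \text{ and }\ \|U_l\|_X<1
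 \text{ for some }l\ge1,\ \text{ then }\ \sum_j\|U_j\|_X<\infty.
\end{equation}
We also have $\int(U_jf)g=\int f\,U_j^*g$, so that $\|U_j^*\|_X=\|U_j\|_{X'}$ and
$\|U_j^*\|_{X'}=\|U_j\|_X$.

The next result contains Theorem~\ref{thm:BFS}.

\begin{prop}\label{prop:BFS}
For a Banach function space $X$ the following are equivalent:
\begin{enumerate}
\item $P$ is bounded on $X$;
\item for each tree, $\sum_j\|U_j\|_X<\infty$ and $\sum_j\|U_j\|_{X'}<\infty$;
\item $P^+$ is bounded on $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (3) implies (1). Assume (1), fix a tree, and define
\[ Gf=\Big(\sum_{S\in\T}\av f{T_S}^2\chi_S\Big)^{1/2}
     =\Big(\sum_{j\ge0}(U_jf)^2\Big)^{1/2}. \]
Let $f\in X$ be non-negative, bounded and compactly supported. Partition every
top as in Lemma~\ref{lem:kernel}(3). The resulting sets $F$ are disjoint, and only
finitely many of them meet the support of $f$. By Lemma~\ref{lem:kernel} and the
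Cauchy--Schwarz inequality,
\[ \av f{T_S}^2\chi_S\lesssim\sum_{F\subset T_S}|P(f\chi_F)|^2. \]
Let $\epsilon_F$ be independent random signs. Summing over $S$ and applying
Khintchine's inequality at each point, we get
\[ Gf\lesssim\mathbb E\,\Big|P\Big(\sum_F\epsilon_Ff\chi_F\Big)\Big|. \]
The expectation is a finite average, and $|\sum_F\epsilon_Ff\chi_F|=f$. Therefore
$\|Gf\|_X\le C_0\|f\|_X$. By the Fatou property this holds for all non-negative
$f\in X$.

We now apply $G$ twice. If $h$ is constant on each top, then
$(U_ih)^2=U_i(h^2)$. Both $Gf$ and $U_jf$ are constant on each top, so
\[ (G(Gf))^2=\sum_{i,j\ge0}U_i\big((U_jf)^2\big)=\sum_{i,j\ge0}(U_{i+j}f)^2
   =\sum_{l\ge0}(l+1)(U_lf)^2. \]
Hence $\|U_l\|_X\le C_0^2(l+1)^{-1/2}$, and \eqref{decay} gives
$\sum_j\|U_j\|_X<\infty$. For bounded $f,g$ of compact support we have
$\int(Pg)\bar f=\int g\,\overline{Pf}$. So $P$ is also bounded on $X'$, and the
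same argument applies there. This proves (2).

Assume (2), and let $f\in X$ and $g\in X'$ be non-negative. For each tree,
\begin{multline*}
 \sum_{S\in\T}\frac1{|S|}\int_Sf\int_Sg
 \le\sum_{i,j\ge0}\sum_{S\in\T}\frac1{|T_S|}\int_{S^i}f\int_{S^j}g
 =\sum_{i,j\ge0}\int(U_i^*f)(U_j^*g)\\
 \le\Big(\sum_i\|U_i\|_{X'}\Big)\Big(\sum_j\|U_j\|_X\Big)\|f\|_X\|g\|_{X'}.
\end{multline*}
By \eqref{sparse}, $\int(P^+f)g\lesssim\|f\|_X\|g\|_{X'}$. Since $X''=X$, this
proves (3).
\end{proof}

\section{Musielak--Orlicz Spaces}\label{sec:MO}

In this section we prove Theorem~\ref{thm:MO} and Corollary~\ref{cor:domain}. The
space $L^1$ shows why kernels carry more information than tents. There the tent
condition \eqref{tent-test} holds but the kernel test fails: if $a\in T_S$, then
the top of each ancestor of $S$ contributes a fixed amount to $\|K_a\|_1$. Our
first lemma puts this observation to work in general. For $0\le i\le\gen S$
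define the chain
\[ \Gamma_i(S)=T_{S_0}\cup T_{S_1}\cup\dots\cup T_{S_i}. \]

\begin{lemma}\label{lem:chain}
Let $S$ be a dyadic tent, let $a\in T_S$, and suppose that $\kappa(a,m)\le A$.
Then
\begin{gather}
 m\|\chi_S\|_{\vp,m}\|\chi_S\|_{\vp^*,m}\le CA|S|,\label{chain1}\\
 (i+1)\|\chi_S\|_{\vp,m}\le CA\|\chi_{\Gamma_i(S)}\|_{\vp,m},
 \qquad0\le i\le\gen S,\label{chain2}
\end{gather}
where $C$ depends only on $n$ and $\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:kernel}(1), $\chi_S\lesssim|K_a|/K(a,a)$ and
$K(a,a)\approx|S|^{-1}$. This gives \eqref{chain1}, and also
$m\|\chi_S\|_{\vp,m}\|K_a\|_{\vp^*,m}\le CA$. Since $a\in S_l$, we have
$|K_a|\gtrsim|S_l|^{-1}$ on $T_{S_l}$. Thus, by \eqref{size} and \eqref{holder},
\[ i+1\le C\int_{\Gamma_i(S)}|K_a|
   \le Cm\|\chi_{\Gamma_i(S)}\|_{\vp,m}\|K_a\|_{\vp^*,m}. \]
Multiplying by $\|\chi_S\|_{\vp,m}$ gives \eqref{chain2}.
\end{proof}

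The main step is to show that these two estimates, which concern one tent at a
time, force the norms of the $U_j$ to decay. We call $(\beta_S)_{S\in\T}$ an
\emph{error sequence} if $0<\beta_S\le1$ and $\sum_S\beta_S<\infty$.

\begin{prop}\label{prop:suff}
Fix a tree $\T$, and suppose that the following two conditions hold.
\begin{enumerate}
\item[(T1)] There are $A>0$ and an error sequence $(\beta_S)$ such that
\[ m\|\chi_S\|_{\vp,m}\|\chi_S\|_{\vp^*,m}\le A|S|,\qquad
   S\in\T,\quad\beta_S\le m\le1. \]
\item[(T2)] For every $\Lambda>0$ there are integers $k_0\ge i\ge1$ and an error
sequence $(\gamma_S)$ such that
\[ \Lambda\|\chi_S\|_{\vp,m}\le\|\chi_{\Gamma_i(S)}\|_{\vp,m},\qquad
   \gen S\ge k_0,\quad\gamma_S\le m\le1. \]
\end{enumerate}
Then $\sum_j\|U_j\|_{L^\vp}<\infty$.
\end{prop}

\begin{proof}
Let $f\ge0$ and $\rho(f)\le1$. We first bound the sum of the modulars of the
functions $U_lf$. Given $S$, put $m=\max\{\rho(f\chi_{T_S}),\beta_S\}$. By
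\eqref{holder} and (T1),
\[ \av f{T_S}\|\chi_S\|_{\vp,m}
 \le\frac{2m}{|T_S|}\|\chi_S\|_{\vp^*,m}\|\chi_S\|_{\vp,m}
 \le\frac{2A|S|}{|T_S|}\le C_1. \]
Set $h=f/C_1$. Then $\rho(\av h{T_S}\chi_S)\le\rho(f\chi_{T_S})+\beta_S$. Split
$S$ into the sets $S^l$ and sum over $S$ to get
\begin{equation}\label{sum-modular}
 \sum_{l\ge0}\rho(U_lh)=\sum_{S\in\T}\rho\big(\av h{T_S}\chi_S\big)
 \le1+\sum_{S\in\T}\beta_S=:b.
\end{equation}
In particular $\|U_l\|_{L^\vp}\le C_1b$ for every $l$.

By \eqref{sum-modular}, most of the modulars $\rho(U_lh)$ are small. Without the
$\Delta_2$ condition this does not make the norms small, and it is here that we
use (T2). Let $\Lambda=2C_1^2b$, and take $i$, $k_0$ and $(\gamma_S)$ from (T2).
Choose an integer $J\ge k_0$ so large that
\begin{equation}\label{choiceJ}
 \frac{D^i(i+1)b}{J}+\sum_{\gen S\ge J}\gamma_S\le1.
\end{equation}
None of these choices depends on $f$. By \eqref{sum-modular} and the pigeonhole
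principle, there is an integer $j$, $J\le j<2J$, which may depend on $f$, with
\[ \sum_{l=j}^{j+i}\rho(U_lh)\le\frac{(i+1)b}J. \]

For $\gen S\ge j+i$, let $t_S$ be the value of $U_{j+i}h$ on $T_S$. If
$0\le l\le i$, then $t_S$ is also the value of $U_{j+i-l}h$ on $T_{S_l}$. A given
tent is the $l$-th ancestor of at most $D^i$ tents. Hence
\[ \sum_{\gen S\ge j+i}\rho\big(t_S\chi_{\Gamma_i(S)}\big)
 \le D^i\sum_{l=0}^i\rho(U_{j+i-l}h)\le\frac{D^i(i+1)b}J. \]
For these $S$ put $m_S=\max\{\rho(t_S\chi_{\Gamma_i(S)}),\gamma_S\}$. By
\eqref{choiceJ}, $\sum m_S\le1$. We may therefore apply (T2) at level $m_S$:
\[ \|\Lambda t_S\chi_S\|_{\vp,m_S}\le\|t_S\chi_{\Gamma_i(S)}\|_{\vp,m_S}\le1. \]
So $\rho(\Lambda t_S\chi_{T_S})\le m_S$, and summing over $S$ gives
$\rho(\Lambda U_{j+i}h)\le1$. That is, $\|U_{j+i}f\|_{\vp,1}\le C_1/\Lambda$.
Consequently,
\[ \|U_{2J+i}f\|_{\vp,1}=\|U_{2J-j}U_{j+i}f\|_{\vp,1}
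   \le\frac{C_1^2b}\Lambda=\frac12. \]
The index $2J+i$ is independent of $f$, so $\|U_{2J+i}\|_{L^\vp}\le\frac12$. The
conclusion follows from \eqref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MO}]
As $a'\to a$ in $\B$, $K_{a'}/K_a\to1$ uniformly. So $\kappa(\cdot,m)$ is
continuous with values in $(0,\infty]$, and $\beta_A$ is lower semicontinuous and
hence measurable. Let $d\tau(a)=K(a,a)\,dv(a)$. By Lemma~\ref{lem:kernel}(1),
$\tau(T_S)\approx1$.

Suppose that \eqref{MO-test} holds, and fix a tree. Choose $a_S\in T_S$ such that
$\beta_A(a_S)\le\tau(T_S)^{-1}\int_{T_S}\beta_A\,d\tau$, and put
\[ \beta_S=\min\{1,\beta_A(a_S)+|S|\}. \]
By \eqref{MO-test} and \eqref{size} this is an error sequence, and
$\kappa(a_S,m)\le A$ for $\beta_S\le m\le1$. Lemma~\ref{lem:chain} gives (T1). It
also gives (T2), with $\gamma_S=\beta_S$ and any $k_0=i\ge CA\Lambda$. Since
$\kappa$ is symmetric in $\vp$ and $\vp^*$, both conditions hold for $\vp^*$ as
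well. By Propositions~\ref{prop:suff} and~\ref{prop:BFS}, $P$ is bounded on
$L^\vp$.

\medskip

Conversely, suppose that $P$ is bounded on $L^\vp$. By
Proposition~\ref{prop:BFS}, $P^+$ is bounded on $L^\vp$, and by duality it is
bounded on $L^{\vp^*}$. Fix a tree and points $a_S\in T_S$, and let
$k_S=|K_{a_S}|/K(a_S,a_S)$. For $f\ge0$, Lemma~\ref{lem:kernel} gives
$\sum_S\av f{T_S}k_S\lesssim P^+f$. By Lemma~\ref{lem:modular}(2) there is
therefore a constant $M$ such that
\begin{equation}\label{super}
 \rho(f)\le1\quad\Longrightarrow\quad
 \sum_{S\in\T}\rho\big(\av f{T_S}k_S/M\big)\le1,
\end{equation}
both for $\rho=\rho_\vp$ and for $\rho=\rho_{\vp^*}$.

For $0<m\le1$, say that the pair $(S,m)$ is bad for $\vp$ if
\[ m\|k_S\|_{\vp,m}\|\chi_{T_S}\|_{\vp^*,m}>2M|T_S|. \]
In that case Lemma~\ref{lem:modular}(3) gives a bounded $f_S\ge0$, supported in
$T_S$, with $\rho_\vp(f_S)\le m$ and $\av{f_S}{T_S}\|k_S\|_{\vp,m}>2M$. By parts
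(1) and (2) of that lemma,
\[ \rho_\vp\big(\av{f_S}{T_S}k_S/M\big)>2m. \]
Consider finitely many bad pairs $(S,m_S)$ with distinct tents. If
$\sum m_S\le1$, then \eqref{super} applied to $\sum f_S$ shows that
$\sum m_S<\frac12$. In particular every bad pair has $m<\frac12$. Adding the pairs
one at a time, we see that $\sum m_S<\frac12$ for every such finite family. The
same holds for pairs that are bad for $\vp^*$.

Let $\beta_S$ be the supremum of the $m$ for which $(S,m)$ is bad for $\vp$ or for
$\vp^*$. We have shown that $\beta_S\le\frac12$ and $\sum_S\beta_S\le1$. If
$\beta_S<m\le1$, then
\[ m^2\|k_S\|_{\vp,m}\|k_S\|_{\vp^*,m}
   \|\chi_{T_S}\|_{\vp,m}\|\chi_{T_S}\|_{\vp^*,m}\le4M^2|T_S|^2. \]
By \eqref{holder}, $|T_S|\le2m\|\chi_{T_S}\|_{\vp,m}\|\chi_{T_S}\|_{\vp^*,m}$, and
so $m\|k_S\|_{\vp,m}\|k_S\|_{\vp^*,m}\le8M^2|T_S|$. By Lemma~\ref{lem:kernel}
there is a constant $A$ such that $\kappa(a,m)\le A$ for all $S$, all $a\in T_S$
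and all $\beta_S<m\le1$. Hence $\kappa(a,1)\le A$ on $\B$, and
$\int\beta_A\,d\tau\le\sum_S\beta_S\,\tau(T_S)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
Take $\alpha=0$, and let $\psi:\B\to\Omega$ be biholomorphic. Let $J_\psi$ be its
complex Jacobian, multiplied by the constant for which $|J_\psi|^2dv$ is the
pullback of Lebesgue measure. The transformation law for the Bergman kernel reads
\[ K_\Omega(\psi(z),\psi(a))\,J_\psi(z)\overline{J_\psi(a)}=K(z,a). \]
Hence $Vf=(f\circ\psi)J_\psi$ satisfies $VP_\Omega=PV$. Given a Musielak--Orlicz
function $\vp$ on $\Omega$, define one on $\B$ by
\begin{equation}\label{pullback}
 \tilde\vp(z,t)=|J_\psi(z)|^2\,\vp\big(\psi(z),t/|J_\psi(z)|\big).
\end{equation}
The conjugate $\tilde\vp^*$ is obtained from $\vp^*$ by the same formula, and
$\rho_{\tilde\vp}(Vf)=\rho_\vp(f)$, $\rho_{\tilde\vp^*}(Vf)=\rho_{\vp^*}(f)$. So
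$P_\Omega$ is bounded on $L^\vp$ if and only if $P$ is bounded on
$L^{\tilde\vp}$. The map $V$ takes $K_\Omega(\cdot,\psi(a))$ to
$K_a/\overline{J_\psi(a)}$, so the value of $\kappa$ for $\vp$ at $(\psi(a),m)$
equals its value for $\tilde\vp$ at $(a,m)$. Finally, $\psi$ carries
$K(a,a)\,dv(a)$ to the corresponding measure on $\Omega$. Now apply
Theorem~\ref{thm:MO} to $\tilde\vp$.
\end{proof}

\section{Variable Lebesgue Spaces}\label{sec:var}

In this section we prove Theorem~\ref{thm:var} and Corollary~\ref{cor:dual}. What
is special about $L^\pp$ is that the tent condition at level $1$ implies the same
condition at all levels $m\ge|S|$, and by \eqref{size} the numbers $|S|$ form an
error sequence. Write $u=1/\pp$ and $u_E=\av uE=1/p_E$. Passing from $\pp$ to
$\cpp$ replaces $u$ by $1-u$.

The estimates at level $1$ in the next lemma are known: see
\cite[Theorem~4.5.7]{DHHR} for cubes and~\cite[Section~3]{CUR} for general sets.
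Part (2) is close to the Jensen-type inequality of Kopaliani~\cite{Kop}.

\begin{lemma}\label{lem:mean}
If $|E|>0$, then $|E|^{u_E}\le2\|\chi_E\|_\pp$. Suppose in addition that
$\|\chi_E\|_\pp\|\chi_E\|_\cpp\le A|E|$. Then:
\begin{enumerate}
\item $\|\chi_E\|_\pp\le2A|E|^{u_E}$;
\item $\|\chi_E\|_{\pp,m}\le(2A+1)(|E|/m)^{u_E}$ for $|E|\le m\le1$;
\item if $F\subset E$ and $|F|\ge c|E|>0$, then
$|u_F-u_E|\log(1/|E|)\le\log(4A/c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Computing modulars, we see that $\||E|^{-u}\chi_E\|_\pp\le1$ and
$\||E|^{u-1}\chi_E\|_\cpp\le1$. By the inequalities of Jensen and H\"older,
\[ |E|^{u_E}\le\int_E|E|^{u(z)-1}\,dv(z)\le2\|\chi_E\|_\pp. \]
The same bound for $\cpp$, together with the hypothesis, gives (1).

Let $|E|\le m\le1$. Considering separately the points where $u\le u_E$ and those
where $u>u_E$, we get
\[ m^{-u(z)}\le m^{-u_E}+(|E|/m)^{u_E}|E|^{-u(z)}. \]
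Now (2) follows from \eqref{level} and (1). For (3), note that
\[ c|E|^{u_F}\le|F|^{u_F}\le2\|\chi_F\|_\pp\le2\|\chi_E\|_\pp\le4A|E|^{u_E}. \]
Thus $|E|^{u_F-u_E}\le4A/c$. The same argument for $\cpp$ gives
$|E|^{u_E-u_F}\le4A/c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
That (1) implies (2) is part of Theorem~\ref{thm:MO}.

Assume (2). By \eqref{chain1} with $m=1$,
\begin{equation}\label{dyadic-test}
 \|\chi_S\|_\pp\|\chi_S\|_\cpp\lesssim|S|
\end{equation}
for all dyadic tents. Every Carleson tent lies in a dyadic tent of comparable
measure, so \eqref{tent-test} holds. Since $\Gamma_i(S)\subset S_i$, by
\eqref{chain2} we can fix $i\ge1$ such that
$\|\chi_S\|_\pp\le\frac12\|\chi_{S_i}\|_\pp$ whenever $\gen S\ge i$. Iterate this
and use $\|\chi_\B\|_\pp\le1$. By Lemma~\ref{lem:mean}, if $\gen S=k$, then
\[ \delta^{Nku_S}\lesssim|S|^{u_S}\le2\|\chi_S\|_\pp\le2^{1-\lfloor k/i\rfloor}. \]
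Hence $u_S$ is bounded away from $0$ for large $k$. The same argument for $\cpp$
shows that it is bounded away from $1$. By Lemma~\ref{lem:mean}(3) these bounds
pass to small Carleson tents, which is \eqref{means}. This proves (3).

\medskip

Assume (3). This hypothesis is symmetric in $\pp$ and $\cpp$. So by
Propositions~\ref{prop:BFS} and~\ref{prop:suff} it is enough to verify (T1) and
(T2) for $\vp(z,t)=t^{p(z)}$ on each tree. Every dyadic tent lies in a Carleson
tent of comparable measure, so \eqref{dyadic-test} holds. By
Lemma~\ref{lem:mean}(2), applied to $\pp$ and to $\cpp$,
\begin{equation}\label{all-levels}
 m\|\chi_S\|_{\pp,m}\|\chi_S\|_{\cpp,m}
 \lesssim m\Big(\frac{|S|}m\Big)^{u_S}\Big(\frac{|S|}m\Big)^{1-u_S}=|S|,
 \qquad|S|\le m\le1.
\end{equation}
This is (T1) with $\beta_S=|S|$.

To prove (T2) we find a large part of each top on which $\pp$ is bounded. By
\eqref{means} and Lemma~\ref{lem:mean}(3), there are $\epsilon>0$ and $k_1\ge0$
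such that $u_{T_S}\ge2\epsilon$ whenever $\gen S\ge k_1$. For such $S$ let
$F_S=\{z\in T_S:u(z)>\epsilon\}$. Since $u\le1$, we have
$|F_S|\ge\epsilon|T_S|$.

Fix $i\ge1$ and put $k_0=k_1+i$. Let $\gamma_S=|S_i|$ if $\gen S\ge k_0$, and
$\gamma_S=1$ for the finitely many other tents. By \eqref{size} this is an error
sequence. Let $\gen S\ge k_0$, $\gamma_S\le m\le1$ and $0\le l\le i$. Then
$m\ge|S_l|$, so by \eqref{holder} and \eqref{all-levels},
\[ |S_l|\lesssim|F_{S_l}|
 \le2m\|\chi_{F_{S_l}}\|_{\pp,m}\|\chi_{S_l}\|_{\cpp,m}
 \lesssim|S_l|\,\frac{\|\chi_{F_{S_l}}\|_{\pp,m}}{\|\chi_{S_l}\|_{\pp,m}}. \]
Since $S\subset S_l$, there is $c>0$, independent of $i$, $l$, $S$ and $m$, such
that
\[ \|\chi_{F_{S_l}}\|_{\pp,m}>\lambda:=c\|\chi_S\|_{\pp,m}. \]
Therefore $\rho(\chi_{F_{S_l}}/\lambda)>m$. The $i+1$ sets $F_{S_l}$ are disjoint
subsets of $\Gamma_i(S)$, and $\pp<1/\epsilon$ on each of them. Hence
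\[ \rho\Big(\frac{\chi_{\Gamma_i(S)}}{(i+1)^\epsilon\lambda}\Big)
 \ge\frac1{i+1}\sum_{l=0}^i\rho\big(\chi_{F_{S_l}}/\lambda\big)>m. \]
That is, $\|\chi_{\Gamma_i(S)}\|_{\pp,m}>c(i+1)^\epsilon\|\chi_S\|_{\pp,m}$. Since
$i$ is arbitrary, (T2) holds, and (1) follows.
\end{proof}

\begin{remark}
Suppose that $\vp$ and $\vp^*$ both satisfy the $\Delta_2$ condition, as they do
for a weighted variable Lebesgue space with $1<p_-\le p_+<\infty$. Then the last
argument, with $F_S=T_S$ and $\gamma_S=\max_{l\le i}\beta_{S_l}$, shows that (T1)
implies (T2). So in this case $P$ is bounded on $L^\vp$ if and only if (T1) holds
on each tree. For $\vp(z,t)=t^p\omega(z)$, $1<p<\infty$, the inequality in (T1)
does not depend on $m$, and it reduces to \eqref{BB}.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
Since $L^\pp$ and $L^\cpp$ embed in $L^1$, the spaces $A^\pp$ and $A^\cpp$ are
complete and $P$ reproduces their elements. For $g\in L^\cpp$ let
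$\ell_g(f)=\int f\bar g$, $f\in A^\pp$. Then $\ell_g(K_a)=\overline{Pg(a)}$. In
particular $h\mapsto\ell_h$ is a bounded injection of $A^\cpp$ into $(A^\pp)^*$.

Suppose that \eqref{kernel-test} holds. Then $P$ and $P^+$ are bounded on $L^\pp$
and on $L^\cpp$. Since $p_+<\infty$, the dual of $L^\pp$ is $L^\cpp$
\cite[Theorem~3.4.6]{DHHR}. So by the Hahn--Banach theorem every functional on
$A^\pp$ has the form $\ell_g$. By Fubini's theorem,
$\ell_g(f)=\int(Pf)\bar g=\ell_{Pg}(f)$, and $Pg\in A^\cpp$. Thus the injection is
onto.

Conversely, suppose that it is onto. By the open mapping theorem, for each
$g\in L^\cpp$ there is $h\in A^\cpp$ with $\ell_h=\ell_g$ and
$\|h\|_\cpp\lesssim\|g\|_\cpp$. Evaluating at $K_a$ gives $h=Pg$. So $P$ is
bounded on $L^\cpp$, and Theorem~\ref{thm:var} gives \eqref{kernel-test}.
\end{proof}

\section{More on the Kernel Condition}\label{sec:ex}

We end with two examples. We state and discuss both before constructing them.

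The first shows that the harmonic means in \eqref{means} cannot be replaced by
the essential bounds of $\pp$, even near the boundary. This contrasts with the
theorem on singular integrals in~\cite{CUR}.

\begin{example}\label{ex:endpoint}
There is a radial exponent $\pp$ on $\B$ with essential infimum $1$ and essential
supremum $\infty$ on every Carleson tent, such that $P$ is bounded on $L^\pp$.
\end{example}

\begin{remark}
An averaged form of log-H\"older continuity at the boundary is nevertheless
necessary. Suppose that \eqref{tent-test} holds. Let $F$ be whichever of the sets
$R\cap\{u>u_R\}$ and $R\cap\{u\le u_R\}$ has the larger measure. Then
$\int_R|u-u_R|=2|F|\,|u_F-u_R|$, and so, by Lemma~\ref{lem:mean}(3),
\[ \frac1{|R|}\int_R\Big|\frac1{p(z)}-\frac1{p_R}\Big|\,dv(z)
   \lesssim\frac1{\log(e/|R|)}. \]
\end{remark}

The second example shows that the integral condition in \eqref{MO-test} cannot be
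dropped, and that the kernel test of Theorem~\ref{thm:var} does not suffice on
the half-plane.

\begin{example}\label{ex:halfplane}
On the upper half-plane there is an exponent $2\le\pp\le4$ that satisfies
\eqref{kernel-test}, such that the Bergman projection is not bounded on $L^\pp$.
\end{example}

\begin{remark}
By \eqref{pullback}, this example becomes a weighted variable Lebesgue space on
the disc. By \eqref{chain1} its weight satisfies the variable exponent version of
\eqref{BB}. So the theorem of~\cite{BTZ} is false for general measurable exponents
with $1<p_-\le p_+<\infty$, although by Theorem~\ref{thm:var} it remains true for
them when the weight is constant.
\end{remark}

\begin{proof}[Construction of Example~\ref{ex:endpoint}]
For $k\ge2$ choose a spherical shell
\[ E_k\subset\{2^{-k-1}<1-|z|\le2^{-k}\},\qquad0<|E_k|\le2^{-(N+1)k^2}. \]
On $E_k$ let $p(z)=k$ if $k$ is even and $p(z)=k/(k-1)$ if $k$ is odd. Let
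$p(z)=2$ elsewhere. Each Carleson tent meets $E_k$ in a set of positive measure
for all large $k$, so the essential bounds are as stated.

On $E_k$ we have $\pp\le k$, and so
$\|\chi_{E_k}\|_\pp\le|E_k|^{1/k}\le2^{-(N+1)k}$. Also $|K_a|\le2^{N(k+1)}$ on
$E_k$. Since $\|K_a\|_2^2=K(a,a)\ge1$,
\[ \|K_a\|_\pp\le\|K_a\|_2+\sum_{k\ge2}2^{N(k+1)}2^{-(N+1)k}
   \le(1+2^N)K(a,a)^{1/2}. \]
We also have $\cpp\le k$ on $E_k$, so the same bound holds for $\|K_a\|_\cpp$. By
Theorem~\ref{thm:var}, $P$ is bounded on $L^\pp$.
\end{proof}

\begin{proof}[Construction of Example~\ref{ex:halfplane}]
Let $\Omega$ be the upper half-plane and let
$\Sigma=\{1<\operatorname{Im}z<2\}$. Put $p(z)=4$ on $\Sigma$ and $p(z)=2$
elsewhere. Here $|K_a(z)|=\pi^{-1}|z-\bar a|^{-2}$. If $y=\operatorname{Im}a$,
then $\|K_a\|_2=K(a,a)^{1/2}\approx y^{-1}$. For $q=4$ and for $q=4/3$,
\[ \|K_a\chi_\Sigma\|_q\approx
 \Big(\int_\R\frac{dx}{(x^2+(1+y)^2)^q}\Big)^{1/q}
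 \approx(1+y)^{-2+1/q}\le y^{-1}. \]
Hence $\|K_a\|_\pp\|K_a\|_\cpp\lesssim y^{-2}\approx K(a,a)$, which is
\eqref{kernel-test}.

For $L\ge1$ let $f_L$ be the characteristic function of the rectangle
$(0,L)\times(1,2)$. Then $\|f_L\|_\pp=L^{1/4}$. On $(0,L)\times(2,3)$, where
$\pp=2$, we have $P_\Omega^+f_L\gtrsim1$. So
$\|P_\Omega^+f_L\|_\pp\gtrsim L^{1/2}$, and $P_\Omega^+$ is unbounded on $L^\pp$.
In the notation of the proof of Corollary~\ref{cor:domain}, the isometry
$f\mapsto(f\circ\psi)|J_\psi|$ intertwines $P_\Omega^+$ and $P^+$. By
Theorem~\ref{thm:BFS}, $P$ is unbounded on $L^{\tilde\vp}$, and so $P_\Omega$ is
unbounded on $L^\pp$.
\end{proof}

\end{document}
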